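\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pub}{\mathsf{pub}}
\newcommand{\pri}{\mathsf{pri}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\emph{#1}}\par\nopagebreak}

\title{\Large Public Versus Private Messaging:\\
A Comparison Without Optimal Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal tests a project, may propose it at a cost, and then sends
cheap-talk messages to agents who vote on it. Du, Li, and Xu (2026) show that
public messaging implements every outcome that private messaging does, and that
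with linear payoffs it can do strictly better exactly when the principal has
two \emph{conflicting allies}. This paper gives short, self-contained proofs of
both theorems. The original proof of the second derives the optimal test in
each regime, using persuasion duality and bi-pooling. We compare equilibria
directly, using only averaging and the intermediate value theorem. The
assumption of distinct acceptance thresholds is not needed.

\vspace{6pt}
\noindent\textbf{Keywords:} cheap talk, committees, limited commitment, public
and private messages.

\vspace{3pt}
\noindent\textbf{JEL Codes:} D70, D82, D83.
\end{abstract}

\section{Introduction}

The chair of a board or a council often commissions a study before bringing a
project to a vote. Her colleagues know which study she ordered, but they have
only her word for what it found. She can give them that word in an open meeting
or one at a time, and the choice may affect what they are prepared to believe.

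\citet{dlx}, henceforth DLX, model this choice and reach two main findings.
Their Theorem~1 says that, for any test, public messaging implements every
outcome that private messaging implements. Their Theorem~2 says that, with
linear payoffs, public messaging is strictly better for some prior and proposal
cost if and only if two agents are the principal's \emph{conflicting allies}.
This paper proves both theorems in full by a shorter route.

Section~\ref{sec:general} treats the first finding. We keep the insight of DLX
that a principal who talks privately tells each agent whatever persuades him
most. DLX go on to merge messages one agent at a time, verifying a new
equilibrium at each stage. We obtain in one step two best-response conditions
that mention no messages (Proposition~\ref{prop:babbling}), and
Theorem~\ref{thm:weak} follows at once.

Section~\ref{sec:linear} treats the second finding, where most of the saving
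lies. DLX first characterize the optimal test in each regime. For public
messaging this takes a revelation principle, a decomposition into constrained
persuasion problems, a finite-penalty regularization, the duality theorems of
\citet{dm}, and the bi-pooling structure of \citet{absy}. They then compare the
two optima by means of support gaps and a convergent sequence of priors. Our
proof of Theorem~\ref{thm:strict} uses none of these steps. With conflicting
allies, we choose the prior and the cost so that all tests give the same
private payoff, which leaves nothing to optimize. Without them, we turn an
arbitrary public equilibrium into a private one that pays at least as much.

We do not revisit the other results of DLX, on the form of optimal tests and on
vanishing voting noise. Neither theorem depends on them.

\subsection{Related Literature}

First, the closest work is DLX, which contains the only earlier proofs we know.
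The model and both theorems are theirs, as are several ideas that we reuse and
prove afresh. Lemma~\ref{lem:one} and Proposition~\ref{prop:babbling} condense
their Lemmas~1 and~3 and Proposition~1. Merging proposal signals is their idea,
and so is placing a two-peaked prior at adjacent thresholds with a small cost.
The binary test that records the proposal decision comes from their Lemma~4;
see also \citet{lx}. Our contribution is to make these ideas work without any
knowledge of optimal tests. This requires a step that restores the principal's
incentive to withhold a proposal after signals are merged.

Second, the argument draws on cheap talk with state-independent sender
preferences. \citet{ch} tie the gain from talk to quasiconvexity of the
sender's payoff, and \citet{lr} identify her best equilibrium payoff with the
quasiconcave envelope of her value function. Our merging step is a
quasiconcavity argument in that spirit, and \citet{lr} also use an intermediate
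value argument along a segment of beliefs. We do not invoke their results.
Here the sender's payoff depends on the state, and her decision to propose is
itself informative.

Finally, the comparison of public and private cheap talk goes back to
\citet{fg} and \citet{gp}. Winning over different coalitions with different
public messages appears in \citet{schnakenberg} and, under commitment, in
\citet{ac}. \citet{salcedo} shows that private messages can persuade when the
sender needs only part of her audience. Voting noise closes that channel here,
because every additional vote helps the principal.

\section{Model}

\subsection{Setup}

We recall the model of DLX. There are a principal (``she'') and $n\ge2$ agents
(each ``he''). A state $\theta\in[-1,1]$ is drawn from a prior $F$ that has a
density. A launched project pays $u(\theta)$ to the principal and $v_i(\theta)$
to agent $i$, and an unlaunched one pays zero. Each of these functions is
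bounded, measurable, and takes both signs. There are four stages.
\begin{itemize}
\item \textbf{Learning.} The principal picks a publicly observed test
$t=(\mathcal S,\pi)$. She alone sees the signal $s\sim\pi(\cdot\mid\theta)$.
\item \textbf{Proposing.} She either ends the game ($P=0$) or pays $c>0$ to
propose the project ($P=1$).
\item \textbf{Messaging.} She sends agent $i$ a costless message
$m_i\in\mathcal M\supseteq 2^{\mathcal S}$. \emph{Private messaging} permits
every profile $\bs m\in\mathcal M^n$. \emph{Public messaging} permits only
those with $m_1=\dots=m_n$.
\item \textbf{Voting.} The agents vote simultaneously. Launch requires at least
$k$ acceptances, where $1\le k\le n$.
\end{itemize}
Independently, with probability $\epsilon\in(0,1)$, each agent's intended vote
is replaced by a fair coin toss.\footnote{The bound $\epsilon<1$ is implicit in
DLX. At $\epsilon=1$ all votes are coin tosses and the two regimes have the
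same outcomes.}

\subsection{Strategies and Solution Concept}
\label{sec:strategies}

Fix a test and write $X(s):=\E[u(\theta)\mid s]$. After signal $s$, the
principal proposes with probability $\gamma(s)$ and draws her messages from
$\sigma(\cdot\mid s)$. After message $m_i$, agent $i$ intends to accept with
probability $\tau_i(m_i)$. We write $\bs\tau(\bs m):=(\tau_i(m_i))_i$.

An \emph{equilibrium} is a weak perfect Bayesian equilibrium of the game that
follows the choice of test. Strategies are sequentially rational. Agent $i$'s
belief is the conditional distribution given $m_i$ and $P=1$ for almost every
message he is sent, and is unrestricted off the path.

Two pieces of notation are used throughout. For $\bs x\in[0,1]^n$, let
$Q(\bs x)$ be the probability of at least $k$ acceptances when each agent $i$
independently accepts with probability $(1-\epsilon)x_i+\epsilon/2$. The
function $Q$ is a symmetric polynomial, and $Q\ge(\epsilon/2)^n$. It is affine
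in $x_i$, with slope
\[
(1-\epsilon)\Pr(\text{exactly $k-1$ of the other agents accept})>0 .
\]
Next, let
\[
B(w):=\operatorname*{arg\,max}_{y\in[0,1]}\,yw ,
\]
which is $\{1\}$ for $w>0$, $\{0\}$ for $w<0$, and $[0,1]$ for $w=0$. Suppose
agent $i$ knows that the others use $\bs x_{-i}$, and his expectation of $v_i$
is $w$. Choosing $y$ then pays him $Q(y,\bs x_{-i})\,w$, so his set of best
responses is $B(w)$.

\section{The Weak Dominance of Public Messaging}
\label{sec:general}

We begin with the principal's incentives, which take the same form in the two
regimes.

\begin{lemma}[One Launch Probability]
\label{lem:one}
In an equilibrium of either regime, let $p$ be the supremum of
$Q(\bs\tau(\bs m))$ over the permitted profiles $\bs m$. Then
$\gamma(s)\in B(pX(s)-c)$ for every $s$. If $\gamma(s)>0$, the profile sent
after $s$ attains $p$ with probability one.
\end{lemma}
\begin{proof}
See Appendix~\ref{pf:one}.
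\end{proof}

Under private messaging, the principal attains $p$ only by maximizing every
agent's acceptance probability separately. All proposals therefore meet the
same voting behavior, and play can be described without messages.

\begin{definition}[Babbling Pair]
Given a test, a proposal strategy $\gamma$ and a vector $\bs x\in[0,1]^n$ form
a babbling pair if
\begin{align}
\gamma(s)&\in B\bigl(Q(\bs x)X(s)-c\bigr) &&\text{for every signal $s$},
\tag{P}\label{eq:P}\\
x_i&\in B\bigl(\E[\gamma(s)v_i(\theta)]\bigr) &&\text{for every agent $i$}.
\tag{A}\label{eq:A}
\end{align}
An equilibrium \emph{plays} $(\gamma,\bs x)$ if its proposal strategy is
$\gamma$ and, after each $s$ with $\gamma(s)>0$, we have
$\bs\tau(\bs m)=\bs x$ with probability one.
\end{definition}

\begin{proposition}[Private Play Is Babbling]
\label{prop:babbling}
Fix a test.
\begin{enumerate}[label=(\roman*)]
\item Every equilibrium under private messaging plays a babbling pair.
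\item In each regime, every babbling pair is played by some equilibrium.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:babbling}.
\end{proof}

The \emph{outcome} of an equilibrium records the probability $\omega_p(\theta)$
of a proposal in each state and, where this is positive, the probability
$\omega_\ell(\theta)$ of launch given a proposal. Let $\Omega_\pub(t)$ and
$\Omega_\pri(t)$ be the sets of equilibrium outcomes under test $t$ in the two
regimes.

\begin{theorem}[Weak Dominance; DLX, Theorem 1]
\label{thm:weak}
For every test $t$, $\Omega_\pri(t)\subseteq\Omega_\pub(t)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:babbling}, any private equilibrium plays a pair
$(\gamma,\bs x)$ that some public equilibrium also plays. Both have
$\omega_p(\theta)=\int\gamma(s)\,\pi(\mathrm ds\mid\theta)$ and
$\omega_\ell(\theta)=Q(\bs x)$.
\end{proof}

\section{When Is the Dominance Strict}
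\label{sec:linear}

We now ask when the additional public outcomes are of use to the principal.

\paragraph{Linear environment.}
Let $u(\theta)=\theta$ and $v_i(\theta)=\alpha_i(\theta-\delta_i)$, where
$\alpha_i\in\{-1,1\}$ and $\delta_i\in(-1,1)$ is agent $i$'s \emph{acceptance
threshold}. This is the linear environment of DLX, except that thresholds are
allowed to coincide.

Let $U_\pub$ and $U_\pri$ be the suprema of the principal's expected payoff
over all tests and equilibria in the two regimes. These are the payoffs from
optimal tests whenever such tests exist, but we do not rely on their existence.

\begin{definition}[Conflicting Allies; DLX]
Agents $i$ and $j$ are conflicting allies if $\alpha_i=-1$, $\alpha_j=1$, and
$0<\delta_i<\delta_j<1$.
\end{definition}

\begin{theorem}[Strict Dominance; DLX, Theorem 2]
\label{thm:strict}
Fix a linear environment and $\epsilon\in(0,1)$. The following are equivalent.
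\begin{enumerate}[label=(\alph*)]
\item $U_\pub>U_\pri$ for some prior $F$ and some cost $c>0$.
\item Some two agents are conflicting allies.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:strict}.
\end{proof}

\subsection{Proof Sketch of Theorem~\ref{thm:strict}}

Given conflicting allies, take the closest such pair and concentrate the prior
near their thresholds. All states are then positive, so for small $c$ the
principal proposes after every signal of every test. Under private messaging
the agents vote as they would at the prior mean, where both allies reject.
Under public messaging she can announce which threshold is near. Either
announcement gains exactly one vote, so she has no reason to lie.

Without conflicting allies, take any public equilibrium and merge all the
messages that accompany a proposal. The merged posterior mean lies between two
of the original means. If the best attainable launch probability fell, some
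supporter would be lost by moving up from the lower mean and another by moving
down from the higher one. Those two agents would be conflicting allies.

Merging may instead raise the launch probability, and this can tempt the
principal to propose where she previously did not. We let her do so with
increasing probability, until she is indifferent or always proposes. The launch
probability ends no lower than in the public equilibrium, and so does her
payoff.

\subsection{A Numerical Example of Merging}

The following example shows why the last adjustment is needed.

\begin{example}
Let $n=k=2$, $\epsilon=1/2$, $c=1/16$, $v_1(\theta)=\theta-0.6$, and
$v_2(\theta)=0.8-\theta$, so there are no conflicting allies. The test has
three equally likely signals, with posterior means $0.3$, $0.5$, and $0.9$.
\end{example}

In one public equilibrium, the principal proposes at $0.5$ and $0.9$ and
reports truthfully. One agent supports her in each case, the launch probability
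is $3/16$, and she earns $11/240$.

Merging these two signals gives the mean $0.7$. Both agents now support her,
and the launch probability is $9/16$. This is not an equilibrium, because
$0.3\cdot 9/16>c$. So let her also propose at $0.3$ with probability $2/3$. The
mean given a proposal falls to $0.6$, where agent~1 is indifferent. With
$\bs x=(1/18,1)$ the launch probability is $5/24=c/0.3$, and she is indifferent
at $0.3$ as well. This babbling pair pays her $1/18>11/240$.

\section{Summary}

The two theorems of DLX can be proved without solving an information design
problem. Private equilibria reduce to babbling pairs, which are also available
in public. With conflicting allies, a two-signal public test can gain a vote
that no private test can. Without them, the messages of any public equilibrium
can be merged at no loss to the principal.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:one}}
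\label{pf:one}

If $X(s)\le0$, a proposal pays at most $-c$. Hence $\gamma(s)=0$, which lies in
$B(pX(s)-c)$. If $X(s)>0$, proposing with profile $\bs m$ pays
$Q(\bs\tau(\bs m))X(s)-c$. This is strictly increasing in $Q(\bs\tau(\bs m))$
and has supremum $pX(s)-c$, while ending the game pays zero. Both claims follow
from sequential rationality. \qed

\subsection{Proof of Proposition~\ref{prop:babbling}}
\label{pf:babbling}

(i) Put $x_i:=\sup_{m\in\mathcal M}\tau_i(m)$. The messages can be chosen
separately and $Q$ is continuous and increasing, so $p=Q(\bs x)$. Since $Q$ is
strictly increasing in each coordinate, a profile attains $p$ only if
$\bs\tau(\bs m)=\bs x$. By Lemma~\ref{lem:one}, the equilibrium plays
$(\gamma,\bs x)$ and \eqref{eq:P} holds.

On the path, agent $i$ therefore knows that the others use $\bs x_{-i}$. Thus
$x_i\in B(\E[v_i(\theta)\mid m_i,P=1])$ almost surely on the event $P=1$. The
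set $\{w:x_i\in B(w)\}$ is one of $[0,\infty)$, $\{0\}$, and $(-\infty,0]$.
Integrating over that event gives \eqref{eq:A}, even if the event has
probability zero.

\medskip
(ii) Let the principal propose according to $\gamma$ and always send one fixed
message to everyone, as both regimes permit. Let agent $i$ choose $x_i$ after
every message. All profiles then yield the launch probability $Q(\bs x)$, so
her strategy is optimal by \eqref{eq:P}.

If $\Pr(P=1)>0$, let each agent's belief after every message be the
distribution of $\theta$ given $P=1$. This obeys Bayes' rule, and $x_i$ is
optimal by \eqref{eq:A}. If $\Pr(P=1)=0$, beliefs are unrestricted. Because
$v_i$ takes both signs, we can give agent $i$ a belief under which $v_i$ has
mean zero, and $x_i$ is again optimal. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}
\label{pf:strict}

For a posterior mean $z$, define
\[
\underline{\bs x}(z):=\bigl(\mathbf 1\{v_h(z)>0\}\bigr)_{h},\qquad
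\overline{\bs x}(z):=\bigl(\mathbf 1\{v_h(z)\ge0\}\bigr)_{h},\qquad
H(z):=Q(\overline{\bs x}(z)).
\]
Call $\bs x$ \emph{sincere at $z$} if $x_h\in B(v_h(z))$ for every agent $h$,
that is, if $\underline{\bs x}(z)\le\bs x\le\overline{\bs x}(z)$. By linearity,
the agents best respond to a public message exactly when their votes are
sincere at its posterior mean. Likewise, if $\Pr(P=1)>0$, then \eqref{eq:A}
says that $\bs x$ is sincere at $\E[\theta\mid P=1]$.

\step{Proof that (b) implies (a).}

Choose conflicting allies $i,j$ that minimize $\delta_j-\delta_i$. Put
$a:=\delta_i$, $b:=\delta_j$, and $\mu:=(a+b)/2$. No threshold $\delta_h$ lies
in $(a,b)$, since otherwise $(h,j)$ or $(i,h)$ would be a closer pair,
according as $\alpha_h=-1$ or $\alpha_h=1$. Hence exactly one vector $\bs x$ is
sincere at $\mu$. It is also sincere at $a$ and at $b$, and it has $x_i=x_j=0$.

Let $\eta:=\frac12\min\{a,\,b-a,\,1-b\}$, let $F$ be uniform on
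$(a-\eta,a+\eta)\cup(b-\eta,b+\eta)$, and take $0<c<(\epsilon/2)^n a/2$. The
prior mean is $\mu$, and $\theta\ge a/2$ almost surely.

Take any test and any private equilibrium. By
Proposition~\ref{prop:babbling}(i), it plays a babbling pair. Since
$Q\ge(\epsilon/2)^n$ and $X(s)\ge a/2$ almost surely, \eqref{eq:P} forces a
proposal almost surely. Then \eqref{eq:A} forces the votes $\bs x$, and the
principal earns $Q(\bs x)\mu-c$.

Under public messaging, use the test that reveals whether $\theta<\mu$. Its
posterior means are $a$ and $b$. Let the principal always propose and report
her signal. After the low report, the agents hold the low posterior and vote
$\bs x+\bs e_i$, where $\bs e_i$ is the $i$th unit vector. After any other
message, they hold the high posterior and vote $\bs x+\bs e_j$. These votes are
sincere because $v_i(a)=v_j(b)=0$. By symmetry,
$Q(\bs x+\bs e_i)=Q(\bs x+\bs e_j)$, so truthful reporting is optimal.
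Proposing is optimal by the choice of $c$. This is therefore an equilibrium,
and
\[
U_\pub\ \ge\ Q(\bs x+\bs e_i)\mu-c\ >\ Q(\bs x)\mu-c\ \ge\ U_\pri .
\]

\step{Proof that (a) implies (b).}

Suppose there are no conflicting allies. Fix any $F$, $c$, test, and public
equilibrium. Let $U$ be the principal's payoff, let $p>0$ be as in
Lemma~\ref{lem:one}, and put $\lambda:=\Pr(P=1)$. We find a babbling pair, for
some test, that pays her at least $U$. By Proposition~\ref{prop:babbling}(ii),
this gives $U_\pri\ge U_\pub$, so (a) fails.

If $\lambda=0$, keep the test and $\gamma$, and use the continuity of $Q$ to
pick $\bs x$ with $Q(\bs x)=p$. Then \eqref{eq:P} holds by
Lemma~\ref{lem:one}, \eqref{eq:A} is vacuous, and the payoff is $0=U$. From now
on let $\lambda>0$ and $\mu:=\E[\theta\mid P=1]$. By Lemma~\ref{lem:one},
\[
U=\lambda(p\mu-c).
\]

\step{Step 1: Merge the messages.}

We claim that $\mu\ge c/p$ and $H(\mu)\ge p$. By Lemma~\ref{lem:one}, the
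principal proposes only when $X(s)\ge c/p$, and her message then yields the
launch probability $p$. The posterior mean $z$ after a message is an average of
such values $X(s)$, and the votes are at most $\overline{\bs x}(z)$. So almost
every message sent has $z\ge c/p$ and $H(z)\ge p$. These means average to
$\mu$. Hence there are $a$ and $b$ with
\[
c/p\le a\le\mu\le b,\qquad H(a)\ge p,\qquad H(b)\ge p .
\]
Suppose $H(\mu)<p$. As $Q$ is increasing, there are agents $i$ and $j$ with
\[
v_i(a)\ge0>v_i(\mu)\qquad\text{and}\qquad v_j(b)\ge0>v_j(\mu).
\]
Then $\alpha_i=-1$, $\alpha_j=1$, and $0<a\le\delta_i<\mu<\delta_j<1$. So $i$
and $j$ are conflicting allies, a contradiction.

\step{Step 2: Restore the proposal incentive.}

If $\lambda=1$, take the test with a single signal. By Step~1, $\gamma=1$ and
$\bs x=\overline{\bs x}(\mu)$ form a babbling pair, which pays
$H(\mu)\mu-c\ge U$.

If $\lambda<1$, take the test that returns $s^+$ with probability
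$\omega_p(\theta)$ and $s^-$ otherwise. The signal $s^+$ has probability
$\lambda$ and posterior mean $\mu$. The signal $s^-$ has posterior mean
$\nu:=\E[\theta\mid P=0]$, and $\nu\le c/p$ by Lemma~\ref{lem:one}. Let the
principal propose surely after $s^+$ and with probability $g$ after $s^-$. The
mean given a proposal is then
\[
z(g):=\frac{\lambda\mu+(1-\lambda)g\nu}{\lambda+(1-\lambda)g},
\]
which is continuous in $g$. It suffices to find $g\in[0,1]$ and $\bs x$ such
that
\begin{equation}
\bs x\text{ is sincere at }z(g),\qquad Q(\bs x)\ge p,\qquad
g\in B\bigl(Q(\bs x)\nu-c\bigr).
\label{eq:goal}
\end{equation}
Indeed, the first condition is \eqref{eq:A}. The second gives \eqref{eq:P} at
$s^+$, because $\mu\ge c/p$. The third is \eqref{eq:P} at $s^-$. The
principal's payoff is
\[
\lambda\bigl(Q(\bs x)\mu-c\bigr)+(1-\lambda)\,g\,\bigl(Q(\bs x)\nu-c\bigr),
\]
in which the first term is at least $U$ and the second is nonnegative.

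If $H(\mu)\nu\le c$, then $g=0$ and $\bs x=\overline{\bs x}(\mu)$ satisfy
\eqref{eq:goal} by Step~1.

Otherwise $\nu>0$ and $H(\mu)>c/\nu\ge p$. Consider the set
\[
G:=\{g\in[0,1]:H(z(g))\ge c/\nu\},
\]
which contains $0$. An agent with $v_h(z)<0$ also has $v_h(z')<0$ for $z'$ near
$z$, so $H(z')\le H(z)$ for all $z'$ close enough to $z$. Hence $G$ is closed,
and we take $g:=\max G$.

If $g=1$, then $\bs x=\overline{\bs x}(z(1))$ satisfies \eqref{eq:goal}. If
$g<1$, continuity gives $\underline{\bs x}(z(g))\le\overline{\bs x}(z(g'))$ for
$g'$ slightly above $g$. Since $g'\notin G$,
\[
Q\bigl(\underline{\bs x}(z(g))\bigr)\ \le\ H(z(g'))\ <\ c/\nu\ \le\
Q\bigl(\overline{\bs x}(z(g))\bigr).
\]
By the intermediate value theorem, some $\bs x$ on the segment from
$\underline{\bs x}(z(g))$ to $\overline{\bs x}(z(g))$ has $Q(\bs x)=c/\nu\ge p$.
This $\bs x$ is sincere at $z(g)$, and $g\in B(0)$. So \eqref{eq:goal} holds in
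every case. \qed

\end{document}
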